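# A short proof of the isometric rigidity of the Ebin metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenze proved that the space of Riemannian metrics on a compact manifold, with the Ebin distance, determines the manifold up to diffeomorphism, and he computed its isometry group. We give short, elementary proofs of both theorems. The key observation is that two metrics are conformal exactly when they have a midpoint satisfying Apollonius' identity. The argument stays among smooth metrics and uses neither the metric completion nor CAT(0) geometry.

## 1. Introduction

Throughout, $M$ and $N$ are nonempty compact smooth manifolds of positive dimension. They need not be connected or orientable, and we do not assume that their dimensions agree. An *isometry* of metric spaces is a distance-preserving bijection, with no further regularity assumed.

Let $E=E(M)$ be the bundle whose fibre $E_p$ is the set of inner products on $T_pM$. Its smooth sections form the space $\mathcal M(M)$ of Riemannian metrics. The Ebin metric [E] is
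$$\|\dot g\|_g^2=\int_M \operatorname{tr}\big((g^{-1}\dot g)^2\big)\,dV_g ,$$
and $d(g,h)$ is the infimum of the lengths of piecewise smooth paths from $g$ to $h$.

Fix a smooth positive density $\mu$ on each manifold. Then $\operatorname{tr}((x^{-1}\dot x)^2)\,dV_x/\mu$ is a Riemannian metric on $E_p$. The groups $\operatorname{Isom}(E_p)$ do not depend on $\mu$, and they form a smooth bundle of Lie groups $\operatorname{Isom}(E)$. A smooth section $\alpha\in\Gamma(\operatorname{Isom}(E))$ acts on metrics by $(\alpha g)(p)=\alpha_p(g(p))$. This action preserves lengths of paths, as does pullback by a diffeomorphism. Both therefore give isometries for $d$.

**Theorem 1.** *The spaces $(\mathcal M(M),d)$ and $(\mathcal M(N),d)$ are isometric if and only if $M$ and $N$ are diffeomorphic.*

**Theorem 2.** *Every isometry $\mathcal M(M)\to\mathcal M(N)$ is uniquely of the form $\alpha\circ\varphi^*$, where $\varphi:N\to M$ is a diffeomorphism and $\alpha\in\Gamma(\operatorname{Isom}(E(N)))$. Moreover,*
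$$\operatorname{Isom}(\mathcal M(M),d)=\Gamma(\operatorname{Isom}(E(M)))\rtimes\operatorname{Diff}(M).$$

### Previous work

Clarke [Cl] found an explicit formula for $d$ and proved that the completion of $\mathcal M(M)$ is CAT(0). Cavallucci and Su [CS] simplified the reduction of $d$ to fibrewise distances. Cavallucci [Ca] identified the completion with a space of $L^2$ maps, which depends only on $\dim M$.

Theorems 1 and 2 are the main results of Lenze [L2], whose proof is the only one I know of. It proceeds as follows.

1. Extend the isometry to Cavallucci's completion.
2. Classify affine maps on cones and on products of CAT(0) spaces, using work of Foertsch and Lytchak.
3. Adapt the arguments of [L1] to classify the affine maps, product splittings and isometries of spaces $L^2(\Omega,X)$.
4. Upgrade the resulting almost everywhere defined maps to smooth ones.

That route also gives rigidity theorems for the completion and for more general spaces $L^2(\Omega,X)$. We neither use nor reprove those.

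### What is new

The contribution is the proof. Lemma 3 recognises conformal classes, together with their affine structure, directly from the distance. Its proof takes a few lines and makes steps 1–3 unnecessary. A conformal class is a copy of the cone of positive smooth functions, and this cone determines the manifold by a classical kind of argument (Lemma 4). This proves Theorem 1. Theorem 2 then comes from comparing one coefficient of a quadratic polynomial.

Our starting point, like Lenze's, is Clarke's distance formula. The appendix gives a short direct proof of it. As a result, Theorem 1 depends only on the textbook description of distances in $SL_n(\mathbb R)/SO(n)$. Theorem 2 also uses the Myers–Steenrod theorem.

Several ideas are borrowed. Obtaining affinity from a metric description of midpoints goes back to Mazur and Ulam. Lemma 4 is a smooth variant of the theorems of Banach–Stone and Kaplansky, proved by the zero-set argument of Gelfand and Kolmogorov. Lenze also reads off the diffeomorphism from the action on conformal factors, at the end of his proof. He too obtains smoothness of $\alpha$ by testing it on smooth metrics.

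## 2. Polar coordinates

Let $n=\dim M$. For $x\in E_p$ and $b>0$, put
$$b\star x=b^{4/n}x,\qquad r(x)=\frac4{\sqrt n}\sqrt{dV_x/\mu},$$
so that $r(b\star x)=b\,r(x)$.

Given $x$, every $y\in E_p$ can be written uniquely as $y=b\star xe^A$, with $b>0$ and $A$ a trace-free $x$-self-adjoint endomorphism of $T_pM$. Here $xe^A$ means $x(e^A\cdot,\cdot)$. The pair $(b,A)$ depends smoothly on $(x,y)$. Define
$$\delta(x,y)=\frac{\sqrt n}{4}\sqrt{\operatorname{tr}A^2},\qquad \theta(x,y)=\min\{\delta(x,y),\pi\}.$$
These functions are continuous and unchanged by rescaling $x$ or $y$. They vanish exactly when $x$ and $y$ are proportional.

Give $S_p=\{s\in E_p:r(s)=1\}$ the Riemannian metric $|\dot s|^2=\frac n{16}\operatorname{tr}((s^{-1}\dot s)^2)$. This is the symmetric space $SL_n(\mathbb R)/SO(n)$. Its geodesics are the curves $t\mapsto se^{tA}$, and its distance is $\delta$ [BH, Chapter II.10]. It is a point if $n=1$ and is unbounded if $n\ge2$.

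For a path $x=r\star s$ with $s\in S_p$, we have $x^{-1}\dot x=\frac{4\dot r}{nr}I+s^{-1}\dot s$, and the last term is trace-free. Hence
$$\operatorname{tr}\big((x^{-1}\dot x)^2\big)\,dV_x=(\dot r^2+r^2|\dot s|^2)\,\mu. \tag{1}$$

We apply this notation pointwise to metrics and write $r_g=r\circ g$. Clarke's formula ([Cl, §§3–4], or the appendix) is then an integrated law of cosines:
$$d(g,h)^2=\int_M\big(r_g^2+r_h^2-2r_gr_h\cos\theta(g,h)\big)\,\mu. \tag{2}$$

Let $C_+(M)$ be the set of strictly positive smooth functions. The map $u\mapsto u\star g$ is a bijection from $C_+(M)$ onto the conformal class of $g$. We shall use two simple facts: every smooth function is a difference of two positive ones, and every element of $E_p$ is the value at $p$ of a smooth metric.

## 3. Proof of Theorem 1

In a metric space, call $m$ a *Euclidean midpoint* of $g$ and $h$ if
$$\Delta(k)=d(k,g)^2+d(k,h)^2-2d(k,m)^2$$
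does not depend on the point $k$. In Euclidean space this holds for $m=(g+h)/2$, by Apollonius' identity. Isometries preserve Euclidean midpoints.

**Lemma 3.** *In $\mathcal M(M)$, a metric $m$ is a Euclidean midpoint of $g$ and $h$ if and only if $g,h,m$ are conformal and $r_g+r_h=2r_m$.*

*Proof.* By (2), $\Delta(k)=C-2\int_M r_k\Phi(k)\,\mu$, where $C$ does not depend on $k$ and
$$\Phi(k)=r_g\cos\theta(k,g)+r_h\cos\theta(k,h)-2r_m\cos\theta(k,m).$$
If $g,h,m$ are conformal, the three angles agree. If also $r_g+r_h=2r_m$, then $\Phi=0$ and $\Delta$ is constant.

Conversely, suppose that $\Delta$ is constant. Since $\Phi(u\star k)=\Phi(k)$, the integral $\int_M u\,r_k\Phi(k)\,\mu$ does not depend on $u\in C_+(M)$. Taking differences, we see that the continuous function $r_k\Phi(k)$ integrates to zero against every smooth function. So $\Phi(k)$ vanishes identically, for every $k$.

Fix $p\in M$. If $n\ge2$, choose $k$ so that all three angles at $p$ equal $\pi$, which is possible because $S_p$ is unbounded. If $n=1$, all three angles are $0$. In either case $r_g+r_h=2r_m$ at $p$. Now take $k=m$ to get
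$$r_g\cos\theta(m,g)+r_h\cos\theta(m,h)=2r_m=r_g+r_h .$$
This forces $\theta(m,g)=\theta(m,h)=0$. ∎

**Lemma 4.** *Let $T:C_+(M)\to C_+(N)$ be a bijection with $T1=1$ and $T(\frac{u+v}2)=\frac{Tu+Tv}2$ for all $u,v$. Then there is a unique diffeomorphism $\varphi:N\to M$ such that $Tu=u\circ\varphi$ for all $u$.*

*Proof.* The sum $Tu+Tv$ depends only on $u+v$, so $Tu+T(u'+v)=Tu'+T(u+v)$. Thus the function $c=Tu+Tv-T(u+v)$ does not depend on $u$, nor, by symmetry, on $v$. So $u\mapsto Tu-c$ is additive, and for rational $t>0$,
$$0<T(tu)=c+t\,(Tu-c).$$
Letting $t\to0$ and $t\to\infty$ gives $0\le c\le Tu$ for all $u$. Since $T$ is onto, $c=0$.

Hence $T$ extends, by $T(u-v)=Tu-Tv$, to an additive bijection $C^\infty(M)\to C^\infty(N)$. The extension fixes rational constants, and $f>a\iff Tf>a$ for rational $a$. Therefore $\min Tf=\min f$, and likewise $\max Tf=\max f$. In particular $T$ fixes all constants.

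Fix $q\in N$ and let
$$Z=\{w\in C^\infty(M): Tw\ge0,\ (Tw)(q)=0\}.$$
This set is closed under addition, and each member has minimum $0$. So finitely many members always have a common zero. By compactness, all members have a common zero, which we choose and call $\varphi(q)$.

Suppose that $(Tf)(q)=0$, and put $w=T^{-1}((Tf)^2)\in Z$. For every integer $j\ge1$,
$$\min(jw\pm f)=\min\big(j(Tf)^2\pm Tf\big)\ge-\frac1{4j}.$$
Evaluating $jw\pm f$ at $\varphi(q)$ and letting $j\to\infty$ gives $f(\varphi(q))=0$. For arbitrary $f$, apply this to $f-(Tf)(q)$. We obtain $Tf=f\circ\varphi$.

Taking for $f$ the components of an embedding of $M$ in Euclidean space shows that $\varphi$ is smooth and unique. In the same way, $T^{-1}$ is composition with a smooth map $M\to N$. This map is inverse to $\varphi$, because smooth functions separate points. ∎

*Proof of Theorem 1.* A diffeomorphism induces an isometry by pullback. Conversely, let $F:\mathcal M(M)\to\mathcal M(N)$ be an isometry and fix $g\in\mathcal M(M)$.

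By Lemma 3, two metrics are conformal exactly when they have a Euclidean midpoint. So $F$ maps the conformal class of $g$ onto that of $Fg$, and the equation $F(u\star g)=(Tu)\star Fg$ defines a bijection $T:C_+(M)\to C_+(N)$ with $T1=1$. Here $\star$ is defined on each manifold using its own dimension.

By Lemma 3 again, the unique Euclidean midpoint of $u\star g$ and $v\star g$ is $\frac{u+v}2\star g$, and the same holds on $N$. So Lemma 4 applies to $T$. It gives a diffeomorphism $\varphi_g:N\to M$ with
$$F(u\star g)=(u\circ\varphi_g)\star Fg\qquad\text{for all }u\in C_+(M). \tag{3}$$
In particular, $M$ and $N$ are diffeomorphic. ∎

## 4. Proof of Theorem 2

We use the Myers–Steenrod theorem in its standard form ([MS]; [K, §II.1]). A distance-preserving bijection of a connected Riemannian manifold is a smooth Riemannian isometry. These maps form a Lie group acting smoothly, and the orbit map of any frame embeds this group in the frame bundle. In particular, a section of $\operatorname{Isom}(E)$ is smooth if and only if the map $E\to E$ that it induces is smooth.

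Let $F:\mathcal M(M)\to\mathcal M(N)$ be an isometry, with $\varphi_g$ as in (3).

**Step 1: $\varphi_g$ does not depend on $g$.** Consider the continuous density
$$\kappa(g,h)=r_gr_h\cos\theta(g,h)\,\mu=\tfrac{16}{n}\cos\theta(g,h)\sqrt{dV_g\,dV_h}.$$
The second expression shows that $\kappa$ commutes with pullback by diffeomorphisms.

By (2), $d((tu)\star g,\,v\star h)^2$ is a quadratic polynomial in the constant $t>0$, with linear coefficient $-2\int_M uv\,\kappa(g,h)$. So (3) gives
$$\int_M uv\,\kappa(g,h)=\int_N(u\circ\varphi_g)(v\circ\varphi_h)\,\kappa(Fg,Fh). \tag{4}$$
This holds for positive $u,v$, and hence by bilinearity for all smooth $u,v$. Taking $v=1$ gives
$$\kappa(Fg,Fh)=\varphi_g^*\,\kappa(g,h). \tag{5}$$
The pairs $(u,v)$ and $(uv,1)$ give the same left side in (4). Since $u$ is arbitrary, it follows that
$$(v\circ\varphi_h-v\circ\varphi_g)\,\kappa(Fg,Fh)=0\qquad\text{for all }v.$$

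If $\theta(g,h)<\pi/2$ everywhere, then $\kappa(Fg,Fh)$ has no zeros by (5), and so $\varphi_g=\varphi_h$. For arbitrary $g,h$, subdivide the segment $(1-t)g+th$ so finely that consecutive metrics satisfy this condition. This is possible because $M$ is compact. Thus all the $\varphi_g$ equal a single diffeomorphism $\varphi$.

**Step 2: what remains acts fibrewise.** Let $G=F\circ(\varphi^*)^{-1}$, an isometry of $\mathcal M(N)$, and now write $E=E(N)$. By (5), $\kappa(Gg,Gh)=\kappa(g,h)$. Taking first $h=g$ and then general $h$, we get
$$r_{Gg}=r_g,\qquad\theta(Gg,Gh)=\theta(g,h)$$
at every point of $N$.

Two elements of $E_p$ are equal exactly when they have the same $r$ and $\theta$ vanishes on the pair. Hence $(Gg)(p)=(Gh)(p)$ if and only if $g(p)=h(p)$. Since $G$ is onto, there are bijections $\alpha_p:E_p\to E_p$ with
$$(Gg)(p)=\alpha_p(g(p)).$$

Each $\alpha_p$ preserves $r$ and $\theta$. So it commutes with scaling and restricts to a bijection of $S_p$ preserving $\min\{\delta,\pi\}$. Subdividing geodesics shows that this restriction and its inverse are $1$-Lipschitz for $\delta$. By Myers–Steenrod it is a Riemannian isometry of $S_p$. By (1), $\alpha_p\in\operatorname{Isom}(E_p)$.

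**Step 3: $\alpha$ is smooth.** Fix $g\in\mathcal M(N)$ with $r_g\equiv1$, and let $g'=Gg$. Let $V$ and $V'$ be the vector bundles of trace-free endomorphisms of $TN$ that are self-adjoint for $g$ and $g'$ respectively. Riemannian isometries commute with exponential maps, so
$$\alpha_p\big(b\star g(p)e^A\big)=b\star g'(p)e^{L_pA}\qquad(b>0,\ A\in V_p) \tag{6}$$
for linear maps $L_p:V_p\to V'_p$.

For every smooth section $A$ of $V$, the section
$$LA=\log\big(g'^{-1}\,G(ge^A)\big)$$
is smooth, because $G(ge^A)$ is a smooth metric. Thus $L$ is a smooth vector bundle map. By (6), $\alpha:E\to E$ is smooth. Hence $\alpha\in\Gamma(\operatorname{Isom}(E))$ and $F=\alpha\circ\varphi^*$.

**Step 4: uniqueness and the group structure.** For any decomposition $F=\alpha\circ\varphi^*$, any $q\in N$ and all $g,h$, we have
$$(Fg)(q)=(Fh)(q)\iff g(\varphi(q))=h(\varphi(q)).$$
This determines $\varphi=\varphi_F$, and hence $\alpha$, from $F$. When $M=N$, it also shows that $\varphi_{F\circ F'}=\varphi_{F'}\circ\varphi_F$. So $F\mapsto\varphi_F^{-1}$ is a homomorphism $\operatorname{Isom}(\mathcal M(M),d)\to\operatorname{Diff}(M)$. Its kernel is $\Gamma(\operatorname{Isom}(E(M)))$, and it is split by $\psi\mapsto(\psi^{-1})^*$. ∎

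## Appendix. A direct proof of Clarke's formula (2)

Write $h=b\star ge^A$ with $b$ and $A$ smooth. Put $\delta=\delta(g,h)$ and $\theta=\theta(g,h)$, and note that $\delta^2$ is smooth. The right side of (2) equals
$$D^2:=\int_M r_g^2\,|be^{i\theta}-1|^2\,\mu .$$

**Lower bound.** Let $g_t=r_t\star s_t$, $0\le t\le1$, be a piecewise smooth path from $g$ to $h$, with $s_t(p)\in S_p$. At each $p$, consider the Lipschitz plane curve $\zeta_t=r_te^{i\theta(g,g_t)}$. Since $\theta(g(p),\cdot)$ is $1$-Lipschitz on $S_p$,
$$r_g\,|be^{i\theta}-1|=|\zeta_1-\zeta_0|\le\int_0^1\big(\dot r_t^2+r_t^2|\dot s_t|^2\big)^{1/2}\,dt .$$
Take $L^2(\mu)$ norms. By Minkowski's inequality and (1), $D$ is at most the length of the path.

**Upper bound.** We follow straight segments in the plane, after shrinking the angle smoothly to below $\pi$. For an integer $j\ge1$, put
$$\lambda=\big(1+(\delta/\pi)^{2j}\big)^{1/(2j)},\qquad\beta=\delta/\lambda .$$
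Then $\beta^2$ is smooth, $0\le\beta<\pi$, and $1\le\lambda\le1+\delta/\pi$. As $j\to\infty$, we have $\lambda\to\max\{1,\delta/\pi\}$ and $\beta\to\theta$ pointwise.

The segment $z_t=1-t+tbe^{i\beta}$, $0\le t\le1$, avoids $(-\infty,0]$. Put $\rho_t=|z_t|$ and $\sigma_t=(\arg z_t)/\beta$, extended continuously to $\beta=0$. As functions of $(t,b,\beta)$ with $|\beta|<\pi$, both are real-analytic and even in $\beta$. They are therefore smooth functions of $(t,b,\beta^2)$. Hence
$$g_t=\rho_t\star ge^{\sigma_tA}$$
is a smooth path of smooth metrics from $g$ to $h$. By (1) and Cauchy–Schwarz,
$$d(g,h)^2\le\int_0^1\!\!\int_M r_g^2\,\big(\dot\rho_t^2+\rho_t^2\delta^2\dot\sigma_t^2\big)\,\mu\,dt. \tag{7}$$

The velocity $\dot z_t=be^{i\beta}-1$ has radial component $\dot\rho_t$ and angular component $\rho_t\beta\dot\sigma_t=b\sin\beta/|z_t|$. Since $\delta=\lambda\beta$,
$$\dot\rho_t^2+\rho_t^2\delta^2\dot\sigma_t^2=|be^{i\beta}-1|^2+(\lambda^2-1)\Big(\frac{b\sin\beta}{|z_t|}\Big)^2 .$$
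This is at most $\lambda^2|\dot z_t|^2\le(1+\delta/\pi)^2(1+b)^2$, uniformly in $j$.

As $j\to\infty$, the last term tends to zero almost everywhere on $[0,1]\times M$. Where $\delta\le\pi$, this is because $\lambda\to1$ and the angular component is bounded by $1+b$. Where $\delta>\pi$, we have $\sin\beta\to0$ and $|z_t|\to|1-t-tb|$, which is nonzero unless $t=1/(1+b)$.

By dominated convergence, the right side of (7) tends to $D^2$. Hence $d(g,h)=D$. ∎
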